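# A characterization of the bounded complexes that are balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the bounded faces of an affine hyperplane arrangement, or of an affine oriented matroid, form a ball. For an arrangement with a bounded region there is a single obstruction: a point whose region, once the hyperplanes through that point are removed, is the product of a polytope and a nonzero vector space. For bounded complexes, being a ball, being a PL ball and being Cohen–Macaulay are equivalent. We deduce two conjectures of Dong, one of which is a problem of Björner, Las Vergnas, Sturmfels, White and Ziegler, and we show that the recognition problem is coNP-complete. We also construct uniform affine oriented matroids whose bounded complexes are not shellable. The same construction refutes the lemma in Dong's proof of Zaslavsky's conjecture that was questioned by Ehrenborg, Morel and Readdy. Our characterization proves Dong's theorem without that lemma.

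**Contents**

1. Introduction
2. Oriented matroids
3. Balanced faces and the ball theorem
4. The faces that avoid a cone
5. Bounded complexes that are not shellable
6. Concluding remarks

## 1 Introduction

The questions settled in this article concern the topology of real hyperplane arrangements. They go back to Zaslavsky's enumeration of regions, and they arose again in the study of discrete series characters. We begin with this history. No representation theory is needed afterwards.

The bounded faces of an essential arrangement of affine hyperplanes form a polytopal complex, the *bounded complex*. Zaslavsky [Za] proved that it is pure, and Ziegler [Zi] proved that it is contractible. It need not be a ball: the lines $x=0$, $y=0$ and $x+y=\pm1$ bound two triangles that share one vertex. Zaslavsky conjectured that it is a ball when the hyperplanes are in general position, and more generally when there is no parallelism among them and their intersections.

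Dong [Do1] showed that the bounded complex of every affine oriented matroid is pure and collapsible. In [Do2] he published a proof of Zaslavsky's first conjecture for all uniform affine oriented matroids. That article ends with four problems, in which $g$ denotes the element at infinity of the oriented matroid $M$.

- **(D1)** Prove that the bounded complex is a ball if $M/g$ is uniform [Do2, Conjecture 5.1].
- **(D2)** Prove that it is a ball if $M$ is simplicial [Do2, Conjecture 5.2]. This problem comes from the book [OM].
- **(D3)** Determine the affine oriented matroids for which it is a ball.
- **(D4)** Decide whether it is shellable when $M$ is uniform.

Okazaki and Yanagawa [OY] later showed that the bounded complex is a Cohen–Macaulay homology manifold whenever the oriented matroid ideal of Novik, Postnikov and Sturmfels is Cohen–Macaulay. They obtained a ball for such arrangements in dimension at most $3$.

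Ehrenborg, Morel and Readdy [EMR] met the problem in their work on stable discrete series constants. These constants are alternating sums over the *weighted complex*, which consists of the faces of a central arrangement that lie in a closed half-space. They proved that this complex is a shellable ball when no chamber has an obtuse dihedral angle, and they asked whether it is always a PL ball. They also reported that they could not follow the proof of the key lemma of [Do2]; see [EMR, Section 6].

We solve the four problems. Our first main result, Theorem 3.2.1, answers (D3), and (D1) and (D2) follow from it. It shows that every failure is of the same kind as the two triangles above. In particular, for an arrangement with a bounded region, the bounded complex is a ball unless there are a point and a direction such that every hyperplane contains the point or is parallel to the direction. The theorem also shows that Cohen–Macaulay bounded complexes are PL balls, which removes the restriction on the dimension in [OY].

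Our second main result, Theorem 5.1.1, answers (D4) in the negative. It also shows that the lemma questioned in [EMR] is false, although the theorem that Dong derived from it is true.

The article is organized as follows.

Section 2 collects the facts that we use about oriented matroids and PL topology.

In Section 3 we introduce balanced faces and state the characterization. We then apply it to (D1), to (D2) and to the complexity of recognizing balls.

In Section 4 we prove the characterization. As in [Do2], the last step is Whitehead's theorem that a collapsible PL manifold is a ball. The difficulty lies in the links. We place the bounded complex in a family of complexes that is closed under taking links, and we collapse each member of the family onto a point or a sphere. The weighted complexes of [EMR] belong to this family.

In Section 5 we realize every half-space of a uniform oriented matroid as a vertex link in a bounded complex. The counterexamples then come from the oriented matroids with a mutation-free element found by Richter-Gebert, by Bokowski and Rohlfs, and by Hall.

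Section 6 lists some remaining questions.

## 2 Oriented matroids

### 2.1 Background material

Our reference is [OM, Chapters 3 and 4]. Let $M$ be an oriented matroid on a finite set $E$, with set of covectors $\mathscr L\subseteq\{+,-,0\}^E$ and matroid rank function $r$. A sign vector $X$ has zero set $z(X)$ and support $\operatorname{supp}X$. We write $X\circ Y$ for composition, and we set $S(X,Y)=\{e: X_e=-Y_e\ne0\}$.

Sign vectors are ordered coordinatewise by $0<+$ and $0<-$. The poset $\mathscr L$ is graded by $\rho(X)=r(E)-r(z(X))$. Its atoms are the *cocircuits*, and its maximal elements are the *topes*. Two covectors $X$ and $Y$ are *conformal* if $S(X,Y)=\varnothing$, and then $X\circ Y$ is their join. Two sign vectors are *orthogonal* if their coordinatewise products either all vanish or take both nonzero signs.

We use the following standard facts.

- **(O1)** If $X,Y\in\mathscr L$ and $e\in S(X,Y)$, then some $Z\in\mathscr L$ satisfies $Z_e=0$ and $Z_f=(X\circ Y)_f$ for all $f\notin S(X,Y)$. We say that $Z$ is obtained by *eliminating* $e$.
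- **(O2)** For $A\subseteq E$, the set $\mathscr L_A=\{X|_A:X\in\mathscr L\}$ is the set of covectors of the restriction $M|A$. For $Y\in\mathscr L_A$, restriction to $z(Y)$ is an isomorphism from $(\mathscr L_A)_{\ge Y}$ to $\mathscr L_{z(Y)}$. If $e$ is a coloop of $M|A$, then $\mathscr L_A=\mathscr L_{A-e}\times\{+,-,0\}$. In particular, $\mathscr L_A=\{+,-,0\}^A$ when $A$ is independent.
- **(O3)** The *vectors* of $M$ are the sign vectors orthogonal to all covectors. They are the covectors of the dual $M^*$. The covectors of the contraction $M/e$ are the covectors of $M$ that vanish at $e$, and its vectors are the restrictions to $E-e$ of the vectors of $M$.
- **(O4)** If $M$ has no loops, then a sign vector lies below some tope if and only if no nonzero vector lies below it.

The oriented matroid $M$ is *uniform* if every subset of size $r(E)$ is a basis. It is *simplicial* if the interval $[0,T]$ is Boolean for every tope $T$. It is *connected* if there is no partition $E=E_1\sqcup E_2$ into nonempty sets with $r(E_1)+r(E_2)=r(E)$. In general $\mathscr L$ is the product of the sets of covectors of the connected components.

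### 2.2 The bounded complex

An *affine oriented matroid* is a pair $(M,g)$, where $g\in E$ is not a loop. Its set of *bounded faces* is
$$\mathscr L^{++}=\{X\in\mathscr L-\{0\}: Z_g=+\text{ for every } Z\in\mathscr L \text{ with } 0<Z\le X\}.$$
This is the face poset of a contractible regular cell complex [OM, Theorem 4.5.7], the *bounded complex*. Its vertices are the cocircuits $X$ with $X_g=+$.

An essential affine arrangement in $\mathbb R^d$ gives an affine oriented matroid of rank $d+1$. One places $\mathbb R^d$ at height $1$ in $\mathbb R^{d+1}$, takes the linear spans of the hyperplanes, and lets $g$ be the height function. The two notions of bounded complex then agree.

### 2.3 Piecewise linear topology

For a nonempty lower order ideal $\Delta$ of $\mathscr L$, let $\Sigma(\Delta)$ be the order complex of $\Delta-\{0\}$. Each open interval $(0,X)$ in $\mathscr L$ is a PL sphere of dimension $\rho(X)-2$; see [OM, Corollary 4.3.7 and Proposition 4.7.26]. We may therefore view $\Sigma(\Delta)$ as a regular cell complex whose closed cells are the PL balls $(0,X]$. The *link* of $X\in\Delta$ is the order complex of $\Delta_{>X}$. The empty complex is the sphere of dimension $-1$.

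A polyhedron $P$ *collapses* onto $Q$ if one can pass from $P$ to $Q$ by a sequence of moves that replace $P'\cup B$ by $P'$, where $B$ is a PL ball and $B\cap P'$ is a PL ball of dimension $\dim B-1$ in its boundary. This relation is preserved by PL homeomorphisms and by suspension. Suppose that a cell of $\Sigma(\Delta)$ is a proper face of exactly one cell. Then removing these two cells is a collapse, by Newman's theorem [OM, Theorem 4.7.21].

We also need three facts from [RS].

- **(P1)** The join of a PL sphere with a PL sphere is a PL sphere, and its join with a PL ball is a PL ball [RS, Proposition 2.23].
- **(P2)** Two PL $n$-balls that meet in a PL $(n-1)$-ball contained in both boundaries form a PL $n$-ball [RS, Corollary 3.16].
- **(P3)** A compact PL manifold that collapses onto a point is a PL ball [RS, Corollary 3.28].

A simplicial complex of dimension $n$ is *Cohen–Macaulay* over a field if, for every face $\sigma$, the link of $\sigma$ has reduced homology only in degree $n-|\sigma|$. This property depends only on the underlying topological space [Mu]. We apply it to cell complexes through their order complexes.

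## 3 Balanced faces and the ball theorem

### 3.1 Balanced faces

Fix an affine oriented matroid $(M,g)$.

**Definition 3.1.1.** For a covector $X$ with $X_g=+$, let
$$U_X=\{Z\in\mathscr L: Z_g=0\text{ and }Z_e\in\{0,X_e\}\text{ for all }e\in\operatorname{supp}X\}.$$
We call $X$ *balanced* if every element of $U_X$ vanishes on $\operatorname{supp}X$. The *defect* of a balanced face is
$$\delta(X)=r(E)-r(\operatorname{supp}X).$$

**Remark 3.1.2.** For an arrangement in $\mathbb R^d$, choose a point $x$ in the face $X$. Remove the hyperplanes through $x$, and let $R_x$ be the closed region of the remaining arrangement that contains $x$. Then $U_X$ records the recession cone of $R_x$. Thus $X$ is balanced with defect $k$ exactly when $R_x$ is affinely isomorphic to the product of a polytope and $\mathbb R^k$.

**Lemma 3.1.3.** *The following statements hold.*

*(i) Every balanced face is bounded. Every bounded tope is balanced, with defect $0$.*

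*(ii) The support of a bounded face lies in the connected component $E_0$ that contains $g$.*

*(iii) Suppose that $g$ is not a coloop. A covector $X$ with $X_g=+$ is balanced if and only if reversing its sign at $g$ produces a vector of $M$.*

*Proof.* A covector $Z\le X$ with $Z_g=0$ lies in $U_X$, so it is zero if $X$ is balanced. If $X$ is a tope, then $U_X$ consists of exactly these covectors. This proves (i).

For (ii), replace the coordinates of a bounded face $X$ on $E_0$ by zeros. The result is a covector below $X$ that vanishes at $g$, so it is zero.

For (iii), recall that $\mathscr L=-\mathscr L$. Hence $X$ is balanced if and only if $X|_{E-g}$ is orthogonal to all covectors of $M/g$. By (O3), this means that $X|_{E-g}$ extends to a vector $W$ of $M$. We have $X|_{E-g}\neq0$ because $g$ is not a coloop. The orthogonality of $W$ and $X$ then forces $W_g=-$. ∎

For topes, statement (iii) is the classical description of bounded regions by reorientations; compare [GZ].

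### 3.2 The characterization

Here is our first main theorem.

**Theorem 3.2.1.** *For every affine oriented matroid, the following conditions are equivalent.*

*(a) The bounded complex is a PL ball.*

*(b) The bounded complex is homeomorphic to a ball.*

*(c) The bounded complex is Cohen–Macaulay over some field.*

*(d) All balanced faces have the same defect $\delta$.*

*When they hold, the ball has dimension $r(E)-\delta-1$.*

It rests on a description of all the links, which is valid without any hypothesis.

**Theorem 3.2.2.** *Let $X$ be a bounded face. If $X$ is not balanced, then its link in the bounded complex collapses onto a point. If $X$ is balanced, then its link collapses onto a PL sphere of dimension*
$$r(z(X))+r(\operatorname{supp}X)-r(E)-1.$$

Both theorems are proved in Subsection 4.3. We first draw their consequences. If there is a bounded tope, then condition (d) says that every defect is zero. Remark 3.1.2 therefore gives the following form of the criterion.

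**Corollary 3.2.3.** *Consider an affine arrangement in $\mathbb R^d$ that has a bounded region. If, for some point $x$, the region $R_x$ is the product of a polytope and a nonzero vector space, then the bounded complex is not a ball. Otherwise it is a PL ball of dimension $d$.*

In the example of the introduction, $x$ is the origin and $R_x$ is a strip.

### 3.3 First application: conditions on the underlying matroid

**Corollary 3.3.1.** *If every circuit containing $g$ spans $M$, then the bounded complex is a PL ball. This holds in particular when $M/g$ is uniform.*

*Proof.* If $g$ is a coloop, then the bounded complex is a point by Lemma 3.1.3(ii). Otherwise, by Lemma 3.1.3(iii), the support of a balanced face contains a circuit through $g$. All defects are then zero.

If $C$ is a circuit through $g$, then $C-g$ is a circuit of $M/g$. When $M/g$ is uniform, this circuit spans $M/g$, so $C$ spans $M$. ∎

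This proves (D1). It includes the theorem stated in [Do2], since contractions of uniform oriented matroids are uniform.

**Corollary 3.3.2.** *If the bounded complex is not a PL ball, then the component $E_0$ contains the supports of two cocircuits $X$ and $Z$ with $X_g=+$ and $\operatorname{supp}X\cap\operatorname{supp}Z=\varnothing$.*

*Proof.* By Theorem 3.2.1 and Lemma 3.1.3(ii), the support of some balanced face $Y$ does not span $E_0$. Choose a cocircuit $Z$ supported in $E_0$ that vanishes on $\operatorname{supp}Y$, and choose any cocircuit $X\le Y$. ∎

For an arrangement, $X$ is a vertex and $Z$ is a direction. Every hyperplane contains the vertex or is parallel to the direction.

### 3.4 Second application: simplicial oriented matroids

The main step in the next proof is that contraction preserves connectedness for simplicial oriented matroids. For real arrangements, compare [CM].

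**Proposition 3.4.1.** *In a connected simplicial oriented matroid, the supports of any two cocircuits meet. Equivalently, the support of every nonzero covector is spanning.*

*Proof.* The two statements are equivalent because a set fails to span exactly when some cocircuit vanishes on it.

We prove the first by induction on the rank. Suppose that the cocircuits $X$ and $Z$ have disjoint supports. We may delete parallel elements and assume that $M$ is simple. The covector $X\circ Z$ is the join of two atoms in a Boolean interval, so $\rho(X\circ Z)=2$. If it is a tope, then $M$ has rank $2$, and $E$ is the disjoint union of the rank one sets $z(X)$ and $z(Z)$. This contradicts connectedness.

Hence some element $c$ satisfies $X_c=Z_c=0$. The contraction $M/c$ is simplicial and has two cocircuits with disjoint supports, so it is disconnected by induction. There is thus a partition $E-c=E_1\sqcup E_2$ into nonempty sets with
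$$r(E_1\cup c)+r(E_2\cup c)=r(E)+1.\tag{3.1}$$
Let $N_i=M|(E_i\cup c)$, regarded as an affine oriented matroid with $c$ at infinity.

We claim that any vertex $Y_1$ of $(N_1,c)$ and any vertex $Y_2$ of $(N_2,c)$ are the restrictions of one cocircuit $(Y_1,Y_2)$ of $M$. By (3.1), the set $z(Y_1)\cup z(Y_2)$ has rank at most $r(E)-1$, and together with $c$ it spans $M$. So some cocircuit vanishes on this set and is positive at $c$. Its restriction to $N_i$ vanishes on the hyperplane $z(Y_i)$ and is positive at $c$, and therefore equals $Y_i$.

Suppose that each $(N_i,c)$ has a bounded edge, with endpoints $Y_i$ and $Y_i'$. The cocircuits $(Y_1,Y_2)$ and $(Y_1',Y_2')$ are conformal, and their join lies above the third cocircuit $(Y_1,Y_2')$. This is impossible in a Boolean lattice.

We may thus assume that $(N_1,c)$ has no bounded edge. Its bounded complex is connected, so it has only one vertex. For each $e\in E_1$, the set $\{c,e\}$ is independent, so some vertex vanishes at $e$. The unique vertex therefore vanishes on all of $E_1$, and $r(E_1)=r(E_1\cup c)-1$. Now (3.1) gives $r(E_1)+r(E_2\cup c)=r(E)$, which contradicts connectedness. ∎

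The next corollary proves (D2). It also covers the case where simpliciality is assumed only after the element at infinity is deleted.

**Corollary 3.4.2.** *If $M$ or $M|(E-g)$ is simplicial, then the bounded complex is a PL ball.*

*Proof.* The components of a simplicial oriented matroid are simplicial. So the case where $M$ is simplicial follows from Proposition 3.4.1 and Corollary 3.3.2.

Suppose that $M|(E-g)$ is simplicial. We may assume that $g$ is not a coloop. Let $X$ be balanced, and let $E'$ be a component of $M|(E-g)$. If $X|_{E'}\ne0$, then $E'$ lies in the span of $\operatorname{supp}X$ by Proposition 3.4.1. If $X|_{E'}=0$, then Lemma 3.1.3(iii) shows that $g$ lies in the span of the other components. In that case $E'$ is also a component of $M$, and it is disjoint from $E_0$. Hence $\operatorname{supp}X$ spans $E_0$, and $\delta(X)=r(E)-r(E_0)$ does not depend on $X$. ∎

### 3.5 Third application: duality and complexity

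Assume that $g$ is not a coloop. Let $M^\vee$ be the dual $M^*$ with the element $g$ reoriented. Note that $(M^\vee)^\vee=M$.

**Proposition 3.5.1.** *The affine oriented matroids $(M,g)$ and $(M^\vee,g)$ have the same balanced faces. The defect of such a face $X$ in $M^\vee$ is $|z(X)|-r(z(X))$, where $r$ is the rank function of $M$.*

*Proof.* By Lemma 3.1.3(iii), the balanced faces of either one are the sign vectors with $X_g=+$ that are covectors of both. The formula for the defect follows from the identity $r^*(F)=|F|-r(E)+r(E-F)$ for the dual rank function. ∎

So duality turns multiple intersections into obstructions to being a ball. Detecting multiple intersections is known to be hard [CKM], and we adapt the usual reduction.

**Corollary 3.5.2.** *It is coNP-complete to decide whether the bounded complex of an essential rational affine arrangement is a ball.*

*Proof.* By Theorem 3.2.1, a negative answer is certified by two balanced faces with different defects. Such a certificate can be checked by linear programming and Gaussian elimination.

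For hardness, let the positive integers $a_1,\dots,a_n,b$ be an instance of the subset sum problem. Put $K=1+b+\sum_i a_i$. Let $(M,g)$ come from the arrangement in $\mathbb R^n$ with hyperplanes
$$x_i=0,\quad x_i=1,\quad x_i=\pm K^i\quad(1\le i\le n),\qquad \sum_i a_ix_i=b.$$
Deleting any two elements does not lower the rank of $M$, so $M^\vee$ is simple. Hence $(M^\vee,g)$ comes from an essential rational arrangement, which can be computed in polynomial time. The first arrangement has a bounded region. By Proposition 3.5.1 and Theorem 3.2.1, the bounded complex of $(M^\vee,g)$ fails to be a ball exactly when some balanced face of $(M,g)$ lies on a dependent set of hyperplanes.

A point $x$ lies on a dependent set of hyperplanes exactly when $\sum_i a_ix_i=b$ and $x_i\in\{0,1,\pm K^i\}$ for all $i$. If there were a largest index $j$ with $|x_j|=K^j$, we would have
$$\Bigl|\sum_i a_ix_i\Bigr|\ge K^{j-1}\Bigl(K-\sum_i a_i\Bigr)>b.$$
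These points are therefore the solutions $x\in\{0,1\}^n$ of the subset sum instance. Each of them is balanced, because $R_x$ lies in the box $\prod_i[-K^i,K^i]$. ∎

## 4 The faces that avoid a cone

### 4.1 Cones and their avoiding complexes

In this section $M$ is any oriented matroid on $E$.

**Definition 4.1.1.** A *cone* is a set of the form
$$U=\{0\}\cup\{Z\in\mathscr L: Z_f\in I_f\text{ for all }f\in E\},$$
where each $I_f$ is a subset of $\{+,-,0\}$ other than $\{+,-\}$. It is a *subspace* if it equals $\{Z\in\mathscr L:Z|_F=0\}$ for some $F\subseteq E$. In that case we set $\dim U=r(E)-r(F)$.

The dimension is well defined, since the closure of $F$ is the common zero set of the elements of $U$. Note that $\{0\}$ is a subspace, and that a subspace satisfies $U=-U$.

Cones are stable under elimination. Indeed, suppose that $Z''$ is obtained by eliminating an element between $Z,Z'\in U$. If $f\in S(Z,Z')$, then $I_f=\{+,-,0\}$. Otherwise $Z''_f$ equals $Z_f$ or $Z'_f$. In both cases
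$$Z''_f\in I_f.\tag{4.1}$$

**Definition 4.1.2.** Let $A\subseteq E$ and let $U$ be a cone. The pair $(A,U)$ is *admissible* if no nonzero element of $U$ vanishes on $A$. Its *avoiding complex* is then the lower order ideal
$$\Delta(A,U)=\{Y\in\mathscr L_A:\text{ no nonzero }Z\in U\text{ satisfies }Z|_A\le Y\}.$$
For $Y\in\Delta(A,U)$ we define the cone
$$U_Y=\{Z\in U: Z_e\in\{0,Y_e\}\text{ for all }e\in\operatorname{supp}Y\}.$$

Admissibility says that $0\in\Delta(A,U)$. The family of avoiding complexes is closed under taking links.

**Lemma 4.1.3.** *Let $Y\in\Delta(A,U)$. Then $(z(Y),U_Y)$ is admissible, and restriction to $z(Y)$ is an isomorphism*
$$\Delta(A,U)_{\ge Y}\longrightarrow\Delta(z(Y),U_Y).$$
*If it sends $W$ to $W'$, then $(U_Y)_{W'}=U_W$.*

*Proof.* Let $W\ge Y$ in $\mathscr L_A$, and let $Z\in U$. We have $Z|_A\le W$ if and only if $Z\in U_Y$ and $Z|_{z(Y)}\le W|_{z(Y)}$. With (O2), this gives the isomorphism, and the case $W=Y$ gives admissibility. The last statement follows from the definitions. ∎

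### 4.2 Collapsing the avoiding complex

The next proposition extends to all avoiding complexes the PL collapsibility that Dong proved for bounded complexes in [Do1].

**Proposition 4.2.1.** *Let $(A,U)$ be admissible, and let $\Delta=\Delta(A,U)$. If $U$ is not a subspace, then $\Sigma(\Delta)$ collapses onto a point. If $U$ is a subspace, then $\Sigma(\Delta)$ collapses onto a PL sphere of dimension $r(A)-\dim U-1$.*

*Proof.* We use induction on $|A|$. If $A=\varnothing$, then $U=\{0\}$ and $\Sigma(\Delta)$ is empty, as required.

Otherwise choose $e\in A$ and put $A'=A-e$. We write sign vectors on $A$ as pairs $(Y',s)$, where $s$ is the coordinate at $e$. By admissibility, a nonzero $Z\in U$ that vanishes on $A'$ has $Z_e\ne0$. We distinguish three cases, according to the number of signs $Z_e$ that occur in this way.

*Case 1: no sign occurs.* Then $(A',U)$ is admissible. Put $\Delta'=\Delta(A',U)$ and
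$$K=\{Y\in\mathscr L_A:Y|_{A'}\in\Delta'\}.$$
This is a lower order ideal contained in $\Delta$. We first show that $\Sigma(\Delta)$ collapses onto $\Sigma(K)$.

Let $Y=(Y',s)\in\Delta-K$. Some nonzero $Z\in U$ satisfies $Z|_{A'}\le Y'$ but not $Z|_A\le Y$. Thus $Z_e\ne0$. Say that $Z_e=-$, the other case being symmetric. Then $s\in\{0,+\}$.

All three sign vectors $(Y',+)$, $(Y',0)$ and $(Y',-)$ lie in $\mathscr L_A$. For $s=0$, this follows by composing $Y$ with $\pm Z|_A$. For $s=+$, we have $Z|_A\circ Y=(Y',-)$, and eliminating $e$ gives $(Y',0)$.

Clearly $(Y',0)\in\Delta$ and $(Y',-)\notin\Delta$. We claim that $(Y',+)\in\Delta$. If not, some nonzero $Z'\in U$ satisfies $Z'|_A\le(Y',+)$, and necessarily $Z'_e=+$. Eliminating $e$ between $Z$ and $Z'$ gives $Z''\in U$ with
$$Z''|_A=\bigl((Z\circ Z')|_{A'},0\bigr)\le(Y',0).$$
Since $Z|_{A'}\ne0$, we have $Z''\ne0$. This contradicts $(Y',0)\in\Delta$.

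It follows that $\Delta-K$ is a disjoint union of pairs $\{(Y',0),(Y',t)\}$ with $t\ne0$, indexed by certain nonzero $Y'\notin\Delta'$. Remove these pairs one at a time, always choosing a pair whose index $Y'$ is maximal among those that remain. A remaining element $W>(Y',0)$ satisfies $W|_{A'}\ge Y'$, so it is not in $K$. By maximality $W|_{A'}=Y'$, and so $W=(Y',t)$. Each removal is therefore a collapse.

We now compare $K$ with $\Delta'$. If $e$ is a coloop of $M|A$, then $K=\Delta'\times\{+,-,0\}$ by (O2). So $\Sigma(K)$ is the suspension of $\Sigma(\Delta')$, and $r(A)=r(A')+1$. The induction hypothesis gives the result.

If $e$ is not a coloop, then $r(A)=r(A')$, and only the zero covector restricts to zero on $A'$. Let $Y'\in\Delta'-\{0\}$. By composition and elimination, $Y'$ has either one lift or three lifts to $\mathscr L_A$. Every $Y$ with $Y|_{A'}\le Y'$ lies below one of these lifts, as one sees by composing $Y$ with any of them. Hence
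$$\{Y\in\mathscr L_A-\{0\}:Y|_{A'}\le Y'\}$$
is either one closed cell or the union of two closed cells that meet in a common facet. By (P2) it is a PL ball, and its boundary consists of those $Y$ with $Y|_{A'}<Y'$. These balls form a regular cell decomposition of $\Sigma(K)$ with face poset $\Delta'-\{0\}$. Coning cell by cell gives a PL homeomorphism from $\Sigma(K)$ to $\Sigma(\Delta')$, and we conclude by induction.

*Case 2: exactly one sign occurs.* Say that $N\in U$ has $N|_A=(0,-)$, and that no element of $U$ restricts to $(0,+)$. Then $U\ne-U$, so $U$ is not a subspace. Also $e$ is a coloop of $M|A$, and no element of $\Delta$ is negative at $e$.

Let $(Y',0)\in\Delta$, and suppose that $(Y',+)\notin\Delta$. Some $Z\in U$ then satisfies $Z|_A\le(Y',+)$ and $Z_e=+$. In the present case $Z|_{A'}\ne0$. Eliminating $e$ between $Z$ and $N$ gives a nonzero element of $U$ whose restriction is $(Z|_{A'},0)\le(Y',0)$, a contradiction. Thus $\Sigma(\Delta)$ is a cone with apex $(0,+)$, and it collapses onto that point.

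*Case 3: both signs occur.* Let $P,N\in U$ restrict to $(0,+)$ and $(0,-)$ respectively. Then $e$ is a coloop of $M|A$, and every element of $\Delta$ vanishes at $e$. Put $U^0=\{Z\in U:Z_e=0\}$. The pair $(A',U^0)$ is admissible, and
$$\Delta\cong\Delta(A',U^0),\qquad r(A')=r(A)-1.$$
It suffices to show that $U$ is a subspace if and only if $U^0$ is, and that in this case $\dim U^0=\dim U-1$.

Eliminating $e$ between $P$ and $N$ gives an element of $U$ that vanishes on $A$, and so is zero. By (O1) this forces $N=-P$, and by (4.1) it forces $0\in I_f$ for every $f$. Let $F=\{f:I_f\ne\{+,-,0\}\}$. Then $P|_F=0$, so $e$ is not in the span of $F$.

For $f\in F$, the set $I_f$ contains $0$ and at most one nonzero sign. Hence $U$ is a subspace if and only if all its elements vanish on $F$, and then $U=\{Z\in\mathscr L:Z|_F=0\}$. In the same way, $U^0$ is a subspace if and only if all its elements vanish on $F$, and then $U^0=\{Z\in\mathscr L:Z|_{F\cup e}=0\}$.

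Every $Z\in U$ agrees on $F$ with an element of $U^0$: if $Z_e\ne0$, eliminate $e$ between $Z$ and one of $\pm P$. The two conditions are therefore equivalent. The dimensions differ by one because $r(F\cup e)=r(F)+1$. ∎

**Theorem 4.2.2.** *Let $(A,U)$ be admissible, and let $\Delta=\Delta(A,U)$. Suppose that all the cones $U_Y$, for $Y\in\Delta$, that are subspaces have the same dimension $\delta$. Put $n=r(A)-\delta-1$. Then $\Sigma(\Delta)$ is a PL $n$-sphere if $U$ is a subspace, and a PL $n$-ball otherwise.*

*Proof.* We use induction on $r(A)$. If $\Sigma(\Delta)$ is empty, then Proposition 4.2.1 shows that $U=U_0$ is a subspace and that $n=-1$.

Otherwise let $Y\in\Delta-\{0\}$. By Lemma 4.1.3, the pair $(z(Y),U_Y)$ satisfies the hypothesis with the same $\delta$, and $r(z(Y))<r(A)$. So the link of $Y$ is a PL ball or sphere of dimension $r(z(Y))-\delta-1$.

The simplicial link of the vertex $Y$ in the order complex is the join of this link with the PL sphere $(0,Y)$, which has dimension $r(A)-r(z(Y))-2$. By (P1), the join is a PL ball or sphere of dimension $n-1$. Hence $\Sigma(\Delta)$ is a compact PL $n$-manifold.

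If $U$ is not a subspace, then this manifold is a PL ball by Proposition 4.2.1 and (P3). If $U$ is a subspace, then it collapses onto a PL $n$-sphere. That sphere is closed, it is open by invariance of domain, and it meets every connected component. It is therefore all of $\Sigma(\Delta)$. ∎

### 4.3 Proofs of Theorems 3.2.1 and 3.2.2

Take $A=E$ and $U=\{Z\in\mathscr L:Z_g\in\{0,-\}\}$. This pair is admissible, and
$$\Delta(E,U)=\mathscr L^{++}\cup\{0\}.$$
The cone $U$ is not a subspace, since $g$ is not a loop. For a bounded face $X$, the cone $U_X$ of Definition 4.1.2 is the set $U_X$ of Definition 3.1.1. It is a subspace exactly when $X$ is balanced. In that case it consists of all covectors that vanish on $\operatorname{supp}X$, so its dimension is $\delta(X)$.

*Proof of Theorem 3.2.2.* By Lemma 4.1.3, the link of $X$ is $\Sigma(\Delta(z(X),U_X))$. Apply Proposition 4.2.1. ∎

*Proof of Theorem 3.2.1.* Theorem 4.2.2 shows that (d) implies (a), and it gives the dimension. Clearly (a) implies (b), and (b) implies (c).

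Assume (c), and let $n$ be the dimension of the bounded complex. Let $X$ be balanced. The simplicial link of the vertex $X$ in the order complex is the join of the sphere $(0,X)$ with the link of $X$. By Theorem 3.2.2, it is homotopy equivalent to a sphere of dimension $r(E)-\delta(X)-2$. The Cohen–Macaulay condition forces this number to be $n-1$. So $\delta(X)=r(E)-n-1$ for every balanced face $X$, which is (d). ∎

### 4.4 The weighted complex

Suppose that $g$ is neither a loop nor a coloop. Define the *weighted complex* of $(M,g)$ to be $\Sigma(\Delta(E-g,U))$, where
$$U=\{0\}\cup\{Z\in\mathscr L:Z_g=-\}.$$
Let $M$ be given by the normal vectors of a central arrangement together with a nonzero vector $g=\lambda$ in their span. Then this is the complex of faces contained in the half-space $(\lambda,\cdot)\ge0$, as in [EMR, Subsection 4.1]. The question raised in [EMR, Section 6] has a positive answer for all oriented matroids.

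**Corollary 4.4.1.** *The weighted complex is a PL ball of dimension $r(E)-1$.*

*Proof.* The pair $(E-g,U)$ is admissible and $r(E-g)=r(E)$, because $g$ is not a coloop. The only subspace contained in $U$ is $\{0\}$, and $U\ne\{0\}$ because $g$ is not a loop. So Theorem 4.2.2 applies with $\delta=0$. ∎

## 5 Bounded complexes that are not shellable

### 5.1 The counterexamples

For shellings of regular cell complexes we refer to [OM, Definition 4.7.14]. We use only one property of a shelling: each facet after the first meets the union of the earlier facets in a pure complex of codimension one. For simplicial complexes this property is the definition.

Let $(M,g)$ be uniform, and let $X$ be a vertex of its bounded complex. The set $z(X)$ is independent. So (O2) identifies $\mathscr L_{\ge X}$ with $\{+,-,0\}^{z(X)}$, the face poset of the boundary of a cross-polytope. Following Dong, let $[\mathcal C_X]$ be the subcomplex generated by the unbounded topes above $X$. Lemma 4.7 of [Do2], which is Lemma 4.6 in the arXiv version, asserts that $[\mathcal C_X]$ is shellable.

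Our second main theorem is the following.

**Theorem 5.1.1.**

*(i) For every $r\ge13$ there is a uniform affine oriented matroid of rank $r$ on $r+4$ elements whose bounded complex is not shellable.*

*(ii) There is a uniform affine oriented matroid of rank $13$ on $22$ elements with a vertex $X$ such that $[\mathcal C_X]$ is not shellable.*

By Corollary 3.3.1, all these bounded complexes are PL balls.

In a simple oriented matroid of rank $k$, an element is a *wall* of a tope if reversing the sign of the tope at that element gives another tope. Every tope has at least $k$ walls, and a tope with exactly $k$ walls is *simplicial*. An element is *mutation-free* if it is a wall of no simplicial tope. We use the following known result.

**Theorem 5.1.2** (Hall [Ha]; see also [KM]). *There is a uniform oriented matroid of rank $4$ on $13$ elements with a mutation-free element.*

The first such example, on $20$ elements, is due to Richter-Gebert [RG]. Bokowski and Rohlfs [BR] found one on $17$ elements. Either of them can be used below, and the rank $13$ is then replaced by $20$ or $17$.

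### 5.2 Half-spaces as vertex links

Let $N$ be a uniform oriented matroid of rank $k$ on $A\sqcup\{h\}$, where $2\le k\le|A|$. Define a simplicial complex in the boundary of the cross-polytope by
$$\mathcal C(N)=\{\sigma\in\{+,-,0\}^A:\sigma\le T|_A\text{ for some tope }T\text{ of }N\text{ with }T_h=+\}.$$
Its facets form a lopsided set in the sense of Lawrence [La]. The connection between shellings of such complexes and simplicial topes is known; see [Ha], [CCMW] and [KM]. We include a proof of the implication that we need.

**Lemma 5.2.1.** *If $h$ is mutation-free, then $\mathcal C(N)$ is not shellable.*

*Proof.* Suppose that $\tau$ is the last facet of a shelling. Let $R$ be the set of walls of the tope $(\tau,+)$ that lie in $A$. It is nonempty because $k\ge2$.

The link of the face $\tau|_{A-R}$ is a subcomplex of the boundary of the cross-polytope on $R$, and the induced order is a shelling of it. The last facet of this link is $\tau|_R$. By the definition of $R$, its entire boundary lies in the earlier facets. So the link has nonzero reduced homology in degree $|R|-1$. A subcomplex of an $(|R|-1)$-sphere with this property is the whole sphere.

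Thus every element of $\{+,-\}^R$ extends to a tope that is positive at $h$. Taking negatives, we see that every element of $\{+,-\}^{R\cup h}$ extends to a tope. By (O4) the set $R\cup h$ is independent, so it has at most $k$ elements. It contains all the walls of $(\tau,+)$, and there are at least $k$ of them. Hence $(\tau,+)$ is simplicial and $h$ is one of its walls, a contradiction. ∎

We next recall lexicographic extensions [OM, Section 7.2]. Given an ordered basis $b_1,\dots,b_k$ and a nonzero sign $s$, there is an extension $[b_1^s,\dots,b_k^s]$ of the same rank by a new element $f$. Each cocircuit $Y$ extends to a cocircuit with $Y_f=sY_{b_i}$, where $i$ is the least index with $Y_{b_i}\ne0$. This sign is never zero, so an extension of this kind preserves uniformity.

If $b_1=h$ and $s=+$, we call $f$ a *perturbed copy* of $h$.

**Lemma 5.2.2.** *If $f$ is a perturbed copy of $h$ and $T$ is a tope with $T_h=+$, then $T$ extends to a tope that is positive at $f$.*

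*Proof.* Choose a cocircuit $Y\le T$ with $Y_h=+$. Its extension is positive at $f$. Compose it with any covector that extends $T$. ∎

**Proposition 5.2.3.** *There is a uniform affine oriented matroid $(M,g)$ of rank $|A|+1$ on $|A|+k+1$ elements, with a vertex $X$ such that $z(X)=A$, for which restriction to $A$ identifies $\mathscr L^{++}_{\ge X}$ with $\mathcal C(N)$.*

*Proof.* Adjoin to $N$, one after another, $k-1$ perturbed copies $f_2,\dots,f_k$ of $f_1=h$. Call the result $N_1$. The set $F=\{f_1,\dots,f_k\}$ is a basis of $N_1$. Let $N_2$ be the extension $[f_1^-,\dots,f_k^-]$ of $N_1$ by an element $g$, and put $M=N_2^*$. Then $M$ is uniform, with the stated rank and number of elements.

For each $i$, consider the cocircuit of $N_2$ that vanishes on $F-f_i$ and is positive at $f_i$. It is negative at $g$. By orthogonality, a signed circuit of $N_2$ with support $F\cup g$ has the same sign at $f_i$ as at $g$. Hence the sign vector $X$ that is positive on $F\cup g$ and zero on $A$ is a cocircuit of $M$.

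The covectors of $M$ above $X$ are the sign vectors $(\sigma,+_F,+_g)$ with $\sigma\in\{+,-,0\}^A$. The covectors of $M$ that vanish at $g$ are the vectors of $N_1$. So $(\sigma,+_F,+_g)$ is bounded if and only if no nonzero vector of $N_1$ lies below $(\sigma,+_F)$. By (O4), this holds if and only if $(\sigma,+_F)$ lies below a tope of $N_1$.

A tope of $N_1$ that is positive on $F$ restricts to a tope of $N$ that is positive at $h$. Every such tope of $N$ arises in this way, by repeated use of Lemma 5.2.2. The condition is therefore equivalent to $\sigma\in\mathcal C(N)$. ∎

### 5.3 Proof of Theorem 5.1.1

Let $N$ be the oriented matroid of Theorem 5.1.2, and let $h$ be its mutation-free element. By Lemma 5.2.1, the complex $\mathcal C(N)$ is not shellable.

We first prove (i). Adjoin $r-13$ perturbed copies of $h$ to $N$, and call the result $N'$. By Lemma 5.2.2, the complex $\mathcal C(N)$ is the link in $\mathcal C(N')$ of the face that is positive on the new elements and zero elsewhere. Links in a shellable simplicial complex are shellable, so $\mathcal C(N')$ is not shellable. Proposition 5.2.3 gives a uniform affine oriented matroid of rank $r$ on $r+4$ elements, with a vertex $X$ such that $\mathscr L^{++}_{\ge X}\cong\mathcal C(N')$.

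Suppose that $T_1,\dots,T_m$ is a shelling of its bounded complex. Let $i<j$, and suppose that $T_i$ and $T_j$ lie above $X$. Their largest common face lies in a codimension one face of $T_j$ that is also a face of some $T_l$ with $l<j$. This tope $T_l$ lies above $X$ as well. The topes above $X$, in the induced order, therefore form a shelling of $\mathcal C(N')$. This contradiction proves (i).

For (ii), we claim that each sign vector without zeros is a tope of exactly one of $N$ and $N^*$. It cannot be a tope of both, by orthogonality. If it is not a tope of $N$, then by (O4) it lies above a cocircuit of $N^*$. The zero set of that cocircuit is independent in the uniform oriented matroid $N^*$, so the sign vector is a tope of $N^*$ by (O2).

Apply Proposition 5.2.3 to $N^*$, which has rank $9$. We obtain a uniform affine oriented matroid of rank $13$ on $22$ elements, with a vertex $X$ whose bounded topes are the facets of $\mathcal C(N^*)$. By the claim, the unbounded topes above $X$ are the facets of $\mathcal C(N)$. Thus $[\mathcal C_X]\cong\mathcal C(N)$, and this complex is not shellable. ∎

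## 6 Concluding remarks

Theorem 3.2.1 characterizes the bounded complexes that are balls, but we do not have a characterization of those that are shellable. Balls of dimension at most $2$ are shellable, so the least rank of a uniform example as in Theorem 5.1.1(i) lies between $4$ and $13$. What is it?

The examples of Section 5 are not realizable, and their failure to be shellable is visible in a single vertex link. Is the bounded complex of a uniform affine oriented matroid always constructible?

Finally, are the balls of Corollary 3.4.2 always shellable?
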